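\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{PropositionLetter}[TheoremLetter]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Extrapolation of compactness through a single weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lorist--Nieraeth theorem on extrapolation of compactness to Banach function spaces, including its limited range, off-diagonal form. We approximate the operator very rapidly by finite rank operators and test all the errors against one Muckenhoupt weight. No estimate has to be uniform in the weight, and no extrapolation theorem, interpolation theorem for compact operators, or compactness criterion for function spaces is quoted. In the full range, convexity and concavity play no role.
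\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Rubio de Francia \cite{Ru84}, estimates for all Muckenhoupt weights at one exponent imply such estimates at every exponent in $(1,\infty)$. We treat weights as multipliers: for $p\in[1,\infty]$ we put $\nrm{f}_{L^p_w}:=\nrm{fw}_{L^p(\R^d)}$, and $w\in A_p$ means that
\[
[w]_p:=\sup_Q\,\ip{w}_{p,Q}\ip{w^{-1}}_{p',Q}<\infty,
\qquad \ip{f}_{p,Q}:=|Q|^{-1/p}\nrm{f\ind_Q}_{L^p},
\]
where $Q$ runs over the cubes in $\R^d$.

Hyt\"onen and Lappas \cite{HL23} found that compactness extrapolates as well: a linear operator that is bounded on all of these spaces with $1<p<\infty$, and compact on one, is compact on each of them. Lorist and Nieraeth \cite[Theorem~A]{LN24} extended the conclusion to Banach function spaces $X$ for which the Hardy--Littlewood maximal operator $M$ is bounded on $X$ and on the associate space $X'$, provided that $X$ is $r$-convex and $s$-concave for some $1<r<s<\infty$. Their proof combines:
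\begin{enumerate}
\item extrapolation of boundedness to Banach function spaces \cite{Ni23};
\item a factorization of $X$ into $L^2$ and a rescaled space $X_{r,s}$;
\item a self-improvement theorem, proved with sparse operators, which bounds $M$ on $X_{r,s}$ and its associate space;
\item interpolation of compactness on Calder\'on--Lozanovskii products \cite{CKS92}.
\end{enumerate}
Cao \cite{Ca26} has since removed the convexity and concavity assumptions, as part of a multilinear theory. Our purpose is to give a direct proof of the theorem in this stronger form.

\begin{TheoremLetter}\label{thm:A}
Suppose that $T$ is a linear operator, defined on the union of the spaces $L^p_w$ with $p\in(1,\infty)$ and $w\in A_p$, and that
\begin{itemize}
\item there is a $p\in(1,\infty)$ such that $T$ is bounded on $L^p_w$ for every $w\in A_p$;
\item there are $q_1\in(1,\infty)$ and $w_1\in A_{q_1}$ such that $T$ is compact on $L^{q_1}_{w_1}$.
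\end{itemize}
If $X$ is a Banach function space over $\R^d$ and $M$ is bounded on $X$ and $X'$, then $T$ is compact on $X$. In fact, it is a limit in operator norm of finite rank operators on $X$.
\end{TheoremLetter}

In place of the four ingredients above we use the following observation, which needs only the Rubio de Francia iteration and H\"older's inequality.

\begin{PropositionLetter}\label{prop:B}
Let $X$ be as in Theorem~\ref{thm:A}, let $p\in[1,\infty]$, and let $(S_n)_{n\geq1}$ be linear operators on $\bigcup_{w\in A_p}L^p_w$. If
\[
\lim_{n\to\infty}4^n\nrm{S_n}_{L^p_w\to L^p_w}=0\qquad\text{for each fixed }w\in A_p,
\]
then the $S_n$ are defined and linear on $X$, and $\nrm{S_n}_{X\to X}\to0$.
\end{PropositionLetter}

The factor $4^n$ is the cost of treating a whole sequence of test functions with one weight. For a compact operator this cost does not matter, because we may choose finite rank approximations whose errors $S_n$ have norm at most $2^{-n^2}$ on $L^{q_1}_{w_1}$. For any $w\in A_2$, the weighted Riesz--Thorin theorem then gives $\nrm{S_n}_{L^2_w\to L^2_w}\leq C2^{-\theta n^2}$. This is $o(4^{-n})$ however $C$ and $\theta>0$ depend on $w$, and Theorem~\ref{thm:A} follows.

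\begin{remark}
The individual tools are known. Building a weight from two iterations, one in $X$ and one in $X'$, is the standard proof of extrapolation; see \cite{CMP11,CMM22,Ni23}. Summing a sequence of test functions is familiar from the automatic continuity of positive operators. Lemma~\ref{lem:weights} is a version of the weight lemma in \cite{HL23}. Interpolating the errors of finite rank approximations goes back to Krasnosel'ski\u{\i} \cite{Kr60}. What we contribute is the reduction to one weight by means of a rapidly convergent approximation.

The closest recent works are \cite{Ma26} and \cite{Ca26}. Mar\'in \cite{Ma26} uses dyadic averages, as we do, to interpolate the essential norm. This requires the target to be an interpolation space, and is applied to weighted Lebesgue, weighted rearrangement invariant and variable Lebesgue spaces. Cao's argument, as outlined in the abstract and introduction of \cite{Ca26}, rests on a quantitative extrapolation theorem and a compactness criterion in Banach function spaces. An extrapolation theorem of that kind asks for bounds that are uniform over all weights of bounded characteristic. Proposition~\ref{prop:B} lets us dispense with an interpolation structure on $X$, with a compactness criterion, and with all uniformity in the weight. In particular, we do not assume that the norm of $T$ on $L^p_w$ is controlled by a function of $[w]_p$.
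\end{remark}

The same argument proves the limited range, off-diagonal theorem. Its notation is recalled in Section~\ref{sec:limited}.

\begin{TheoremLetter}\label{thm:C}
Let $1\leq r_j<s_j\leq\infty$ for $j=1,2$, with $\frac1{r_1}-\frac1{r_2}=\frac1{s_1}-\frac1{s_2}=:\alpha$. Let $\mathcal P$ be the set of pairs $(p_1,p_2)\in[r_1,s_1]\times[r_2,s_2]$ with $\frac1{p_1}-\frac1{p_2}=\alpha$. Suppose that $T$ is a linear operator on the union of the spaces $L^{p_1}_w$ with $\vec p\in\mathcal P$ and $w\in A_{\vec p,(\vec r,\vec s)}$, and that
\begin{itemize}
\item for one $\vec p\in\mathcal P$ and every $w\in A_{\vec p,(\vec r,\vec s)}$, the map $T\colon L^{p_1}_w\to L^{p_2}_w$ is bounded;
\item for one $\vec p\in\mathcal P$ and one $w\in A_{\vec p,(\vec r,\vec s)}$, the map $T\colon L^{p_1}_w\to L^{p_2}_w$ is compact.
\end{itemize}
Let $X_j$ be an $r_j$-convex and $s_j$-concave Banach function space over $\R^d$. If
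\[
(X_1)_{r_1,s_1}=(X_2)_{r_2,s_2}=:Y
\]
and $M$ is bounded on $Y$ and $Y'$, then $T$ is compact from $X_1$ to $X_2$.
\end{TheoremLetter}

This contains \cite[Theorem~C]{LN24}, where $X_j$ is assumed to be $r_j^*$-convex and $s_j^*$-concave for some $r_j<r_j^*<s_j^*<s_j$. We keep only the convexity and concavity needed to define $Y$.

\medskip

Section~\ref{sec:prelim} collects the classical facts we use and two elementary lemmas. Proposition~\ref{prop:B} is proved in Section~\ref{sec:sequences}, Theorem~\ref{thm:A} in Section~\ref{sec:full}, and Theorem~\ref{thm:C} in Section~\ref{sec:limited}. Section~\ref{sec:app} gives an application.

\section{Banach function spaces and weights}\label{sec:prelim}

Let $L^0$ be the space of measurable functions on $\R^d$. We use complex scalars; the real case follows by complexification. A \emph{Banach function space} is a normed space $X\subseteq L^0$ with the following properties, where $\nrm{f}_X:=\infty$ for $f\notin X$.
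\begin{itemize}
\item \emph{Ideal property:} $|g|\leq|f|$ implies $\nrm{g}_X\leq\nrm{f}_X$.
\item \emph{Fatou property:} $0\leq f_n\uparrow f$ implies $\nrm{f_n}_X\uparrow\nrm{f}_X$.
\item \emph{Saturation property:} each set of positive measure has a subset $F$ of positive measure with $\ind_F\in X$.
\end{itemize}
The associate space $X'$, normed by $\nrm{g}_{X'}:=\sup_{\nrm{f}_X\leq1}\int|fg|$, is a Banach function space. The Lorentz--Luxemburg theorem \cite[Chapter~15]{Za67} says that
\begin{equation}\label{eq:dual}
\nrm{f}_X=\sup_{\nrm{g}_{X'}\leq1}\int|fg|,\qquad f\in L^0.
\end{equation}
Operators take values in $L^0$, and their norms may be infinite. An operator on a union of spaces is called linear if it is linear on each of them.

\subsection{Muckenhoupt weights}
Write $Mf:=\sup_Q\ip{f}_{1,Q}\ind_Q$. If $p\in(1,\infty)$ and $w\in A_p$, then $M$ is bounded on $L^p_w$ and on $(L^p_w)'=L^{p'}_{w^{-1}}$, by Muckenhoupt's theorem \cite{Mu72}. If $w\in A_2$, the reverse H\"older inequality \cite{CF74} for $w^2$ and $w^{-2}$ gives a $t\in(2,\infty)$ with
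\begin{equation}\label{eq:RH}
\sup_Q\,\ip{w}_{t,Q}\ip{w^{-1}}_{t,Q}<\infty.
\end{equation}

\begin{lemma}\label{lem:weights}
Let $w\in A_2$, $q_1\in[1,\infty]$ and $w_1\in A_{q_1}$. There are $\theta\in(0,1)$, $q_0\in(1,\infty)$ and $w_0\in A_{q_0}$ such that
\[
\tfrac12=\tfrac{1-\theta}{q_0}+\tfrac{\theta}{q_1},\qquad w=w_0^{1-\theta}w_1^\theta.
\]
\end{lemma}

\begin{proof}
Take $t$ from \eqref{eq:RH}, set $\theta:=\frac12-\frac1t$, and define $q_0$ and $w_0$ by the two identities. Then
\[
\tfrac{1-\theta}{q_0}=\tfrac1t+\tfrac{\theta}{q_1'}>0,\qquad
\tfrac{1-\theta}{q_0'}=\tfrac1t+\tfrac{\theta}{q_1}>0.
\]
Hence $q_0\in(1,\infty)$ and, by H\"older's inequality,
\[
\ip{w_0}_{q_0,Q}^{1-\theta}\leq\ip{w}_{t,Q}\ip{w_1^{-1}}_{q_1',Q}^\theta,\qquad
\ip{w_0^{-1}}_{q_0',Q}^{1-\theta}\leq\ip{w^{-1}}_{t,Q}\ip{w_1}_{q_1,Q}^\theta.
\]
Multiplying these shows that $w_0\in A_{q_0}$.
\end{proof}

\subsection{Interpolation and approximation}
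Let $\Sigma$ be the space of simple functions with bounded support. For $w\in A_p$ we have $\Sigma\subseteq L^p_w\subseteq L^1_{\mathrm{loc}}$, and $\Sigma$ is dense in $L^p_w$ if $p<\infty$. We use Stein's weighted form of the Riesz--Thorin theorem \cite[Theorem~2]{St56}; see also \cite[Section~4.3]{BS88}.

\begin{proposition}[Stein]\label{prop:stein}
For $i=0,1$, let $a_i,b_i\in[1,\infty]$ and let $w_i$ be a weight. Suppose that $S\colon\Sigma\to L^0$ is linear and that $\nrm{Sf}_{L^{b_i}_{w_i}}\leq C_i\nrm{f}_{L^{a_i}_{w_i}}$ for $f\in\Sigma$. Then, for $\theta\in(0,1)$,
\[
\nrm{Sf}_{L^b_w}\leq C_0^{1-\theta}C_1^\theta\nrm{f}_{L^a_w},\qquad f\in\Sigma,
\]
where $\frac1a=\frac{1-\theta}{a_0}+\frac\theta{a_1}$, $\frac1b=\frac{1-\theta}{b_0}+\frac\theta{b_1}$ and $w=w_0^{1-\theta}w_1^\theta$.
\end{proposition}

Let $\mathcal D_k$ consist of the dyadic cubes of side length $2^{-k}$ in $[-k,k)^d$. Define the finite rank operators $P_k\colon L^1_{\mathrm{loc}}\to\Sigma$ by
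\[
P_kf:=\sum_{Q\in\mathcal D_k}\Bigl(\frac1{|Q|}\int_Qf\Bigr)\ind_Q.
\]

\begin{lemma}\label{lem:averages}
Let $p\in[1,\infty)$ and $w\in A_p$. Then $\nrm{P_k}_{L^p_w\to L^p_w}\leq[w]_p$, and $P_k\to I$ uniformly on totally bounded subsets of $L^p_w$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\ip{f}_{1,Q}\nrm{w\ind_Q}_{L^p}\leq[w]_p\nrm{fw\ind_Q}_{L^p}$. Summing $p$-th powers over $\mathcal D_k$ proves the bound. If $f\in C_c(\R^d)$, then $P_kf\to f$ uniformly with supports in a fixed bounded set, and therefore in $L^p_w$. For any $\varepsilon>0$, a totally bounded set is covered by finitely many $\varepsilon$-balls with centres in $C_c(\R^d)$. On that set, $\nrm{f-P_kf}_{L^p_w}\leq(2+[w]_p)\varepsilon$ for all large $k$.
\end{proof}

\section{Extrapolation for sequences of operators}\label{sec:sequences}

In this section $M$ is bounded on the Banach function space $X$ and on $X'$. We first construct the weight.

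\begin{lemma}\label{lem:one}
Let $(f_n)_{n\geq1}$ and $(g_n)_{n\geq1}$ be bounded sequences in $X$ and $X'$, respectively. There are weights $u\in X$ and $v\in X'$ such that
\[
|f_n|\leq2^nu,\qquad |g_n|\leq2^nv,\qquad n\geq1,
\]
and $u^{-1/p'}v^{1/p}\in A_p$ for every $p\in[1,\infty]$.
\end{lemma}

\begin{proof}
Pick a nonzero $f_0\in X$ and set
\[
h:=\sum_{n=0}^\infty2^{-n}|f_n|,\qquad
u:=\sum_{k=0}^\infty\frac{M^kh}{(2\nrm{M}_{X\to X})^k}.
\]
Both functions lie in $X$ by the Fatou property. We have $u\geq h$, $u>0$ and $Mu\leq2\nrm{M}_{X\to X}u$, so $u\in A_1$. Construct $v\in A_1$ from $(g_n)$ in the same way. For $w:=u^{-1/p'}v^{1/p}$ we get
\[
\ip{w}_{p,Q}\ip{w^{-1}}_{p',Q}
\leq\ip{u^{-1}}_{\infty,Q}^{1/p'}\ip{v}_{1,Q}^{1/p}\,\ip{u}_{1,Q}^{1/p'}\ip{v^{-1}}_{\infty,Q}^{1/p}
\leq[u]_1^{1/p'}[v]_1^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $(f_n)$ and $(g_n)$ be any sequences in the unit balls of $X$ and $X'$. Take $u,v$ from Lemma~\ref{lem:one} and put $w:=u^{-1/p'}v^{1/p}\in A_p$. Then $uv\in L^1$, $uw=(uv)^{1/p}$ and $vw^{-1}=(uv)^{1/p'}$, so
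\[
\nrm{f_nw}_{L^p}\leq2^n\nrm{uv}_{L^1}^{1/p},\qquad
\nrm{g_nw^{-1}}_{L^{p'}}\leq2^n\nrm{uv}_{L^1}^{1/p'}.
\]
In particular, any two elements of $X$ lie in a common space $L^p_w$, so each $S_n$ is defined and linear on $X$. Since $w$ does not depend on $n$, H\"older's inequality and the hypothesis give
\[
\int|(S_nf_n)g_n|\leq4^n\nrm{S_n}_{L^p_w\to L^p_w}\nrm{uv}_{L^1}\longrightarrow0.
\]
By \eqref{eq:dual}, the sequences can be chosen so that the left-hand side is at least $\frac12\min\{1,\nrm{S_n}_{X\to X}\}$ for every $n$. Thus $\nrm{S_n}_{X\to X}\to0$.
\end{proof}

Extrapolation of boundedness is a special case.

\begin{corollary}\label{cor:bounded}
Let $p\in[1,\infty]$. A linear operator $T$ that is bounded on $L^p_w$ for every $w\in A_p$ is bounded on $X$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:B} applies to $S_n:=5^{-n}T$, so $5^{-n}\nrm{T}_{X\to X}$ is finite for large $n$.
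\end{proof}

\section{Compact extrapolation in the full range}\label{sec:full}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Corollary~\ref{cor:bounded} and Muckenhoupt's theorem, $T$ is bounded on $X$ and on every $L^q_w$ with $q\in(1,\infty)$ and $w\in A_q$. By Lemma~\ref{lem:averages}, the operators $T-P_kT$ are bounded on each such $L^q_w$, uniformly in $k$. Since $T$ is compact on $L^{q_1}_{w_1}$, the same lemma provides indices $k_n$ such that
\[
S_n:=T-P_{k_n}T\qquad\text{satisfies}\qquad
\nrm{S_n}_{L^{q_1}_{w_1}\to L^{q_1}_{w_1}}\leq2^{-n^2}.
\]

Fix $w\in A_2$ and take $\theta,q_0,w_0$ from Lemma~\ref{lem:weights}. Proposition~\ref{prop:stein} and the density of $\Sigma$ in $L^2_w$ yield
\[
4^n\nrm{S_n}_{L^2_w\to L^2_w}
\leq\Bigl((1+[w_0]_{q_0})\nrm{T}_{L^{q_0}_{w_0}\to L^{q_0}_{w_0}}\Bigr)^{1-\theta}\,2^{2n-\theta n^2}\longrightarrow0.
\]
By Proposition~\ref{prop:B}, $\nrm{S_n}_{X\to X}\to0$. Hence the finite rank operators $P_{k_n}T=T-S_n$ are bounded on $X$ for large $n$ and converge to $T$ in norm. Therefore $T$ is compact on $X$.
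\end{proof}

\section{Compact extrapolation in the limited range, off-diagonal setting}\label{sec:limited}

We now repeat the argument with shifted exponents. Two additions are needed: a lemma that unwinds the definition of $X_{r,s}$, and a duality argument for the case where the compactness hypothesis has a weighted $L^\infty$ space as its target.

\subsection{Rescaled spaces and weights}
A Banach function space $X$ is \emph{$r$-convex} if $\nrm{(|f|^r+|g|^r)^{1/r}}_X\leq(\nrm{f}_X^r+\nrm{g}_X^r)^{1/r}$ for all $f,g\in X$. It is \emph{$s$-concave} if the reverse inequality holds with exponent $s$, which is automatic for $s=\infty$. For $a>0$, define $X^a$ by $\nrm{f}_{X^a}:=\nrm{|f|^{1/a}}_X^a$. If $1\leq r<s\leq\infty$ and $X$ is $r$-convex and $s$-concave, then $X^r$ and $[(X^r)']^{(s/r)'}$ are Banach function spaces, the latter by the duality of convexity and concavity \cite[Section~1.d]{LT79}. Following \cite{Ni23}, one sets
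\[
X_{r,s}:=\bigl([(X^r)']^{(s/r)'}\bigr)'.
\]

For Banach function spaces $Z_0,Z_1$ and $\eta\in(0,1)$, the product $Z_0^\eta\cdot Z_1^{1-\eta}$ is normed by the infimum of $\nrm{z_0}_{Z_0}^\eta\nrm{z_1}_{Z_1}^{1-\eta}$ over all $z_0,z_1\geq0$ with $|f|\leq z_0^\eta z_1^{1-\eta}$. Lozanovskii's duality theorem \cite{Lo69} states that
\[
(Z_0^\eta\cdot Z_1^{1-\eta})'=(Z_0')^\eta\cdot(Z_1')^{1-\eta}
\]
with equal norms. The factorization in the next lemma is known from \cite{Ni23}; we include its derivation.

\begin{lemma}\label{lem:rescaled}
Let $X$ be $r$-convex and $s$-concave, with $1\leq r<s\leq\infty$, and put $Y:=X_{r,s}$ and $\gamma:=\frac1r-\frac1s$.
\begin{enumerate}
\item[(i)] For $f\in L^0$ we have $\nrm{f}_X=\sup\{\nrm{fg^\gamma}_{L^r}:g\geq0,\ \nrm{g}_{Y'}\leq1\}$.
\item[(ii)] If $\nrm{f}_X\leq1$, then $|f|\leq y^\gamma h$ for some $y,h\geq0$ with $\nrm{y}_Y\leq1$ and $\nrm{h}_{L^s}\leq2$.
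\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta:=r\gamma=1/(s/r)'$. The definition of $Y$ and \eqref{eq:dual} give $(X^r)'=(Y')^\eta$, so (i) is \eqref{eq:dual} for $|f|^r$ in $X^r$. If $s=\infty$, then $Y=X^r$ and (ii) holds with $y=|f|^r$ and $h=1$. If $s<\infty$, then
\[
X^r=\bigl((Y')^\eta\cdot(L^\infty)^{1-\eta}\bigr)'=Y^{r\gamma}\cdot(L^1)^{r/s}.
\]
Factoring $|f|^r$ in this product and taking $r$-th roots proves (ii).
\end{proof}

From now on $r_j,s_j,X_j,Y$ are as in Theorem~\ref{thm:C}. The number $\gamma:=\frac1{r_j}-\frac1{s_j}\in(0,1]$ does not depend on $j$, and the elements of $\mathcal P$ are the pairs $(p_1(q),p_2(q))$ given by
\begin{equation}\label{eq:exponents}
\frac1{p_j(q)}=\frac1{s_j}+\frac\gamma q=\frac1{r_j}-\frac\gamma{q'},\qquad q\in[1,\infty].
\end{equation}
For such a pair, $A_{\vec p,(\vec r,\vec s)}$ is the class of weights $W$ with $\sup_Q\ip{W}_{q/\gamma,Q}\ip{W^{-1}}_{q'/\gamma,Q}<\infty$. Equivalently, $W=w^\gamma$ with $w\in A_q$. We therefore write
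\[
E_j(q,w):=L^{p_j(q)}_{w^\gamma},\qquad
\nrm{S}_{q,w}:=\nrm{S}_{E_1(q,w)\to E_2(q,w)}.
\]
By \eqref{eq:exponents} we have $p_j(q)\leq q/\gamma$, $p_j(q)'\leq q'/\gamma$ and $(E_j(q,w)^{r_j})'=(L^{q'}_{w^{-1}})^{r_j\gamma}$. Consequently,
\begin{equation}\label{eq:scale}
[w^\gamma]_{p_j(q)}\leq[w]_q^\gamma,\qquad E_j(q,w)_{r_j,s_j}=L^q_w.
\end{equation}

\subsection{Sequences of operators and compactness}
Proposition~\ref{prop:B} takes the following form.

\begin{proposition}\label{prop:limited}
Let $q\in[1,\infty]$ and let $(S_n)$ be linear operators on $\bigcup_{w\in A_q}E_1(q,w)$. If $4^n\nrm{S_n}_{q,w}\to0$ for each $w\in A_q$, then the $S_n$ are defined and linear on $X_1$, and $\nrm{S_n}_{X_1\to X_2}\to0$.
\end{proposition}

\begin{proof}
Take any $f_n$ in the unit ball of $X_1$ and $g_n\geq0$ in the unit ball of $Y'$. Write $|f_n|\leq y_n^\gamma h_n$ as in Lemma~\ref{lem:rescaled}(ii). Lemma~\ref{lem:one}, applied in $Y$, gives $u,v$ with $y_n\leq2^nu$, $g_n\leq2^nv$, $uv\in L^1$ and $w:=u^{-1/q'}v^{1/q}\in A_q$. Since $\gamma\leq1$,
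\[
|f_n|w^\gamma\leq2^nh_n(uv)^{\gamma/q},\qquad
g_n^\gamma w^{-\gamma}\leq2^n(uv)^{\gamma/q'}.
\]
H\"older's inequality and \eqref{eq:exponents} give $\nrm{f_n}_{E_1(q,w)}\leq2^{n+1}\nrm{uv}_{L^1}^{\gamma/q}$. As before, this shows that each $S_n$ is defined and linear on $X_1$. A second use of H\"older's inequality gives
\[
\nrm{(S_nf_n)g_n^\gamma}_{L^{r_2}}
\leq2^n\nrm{S_nf_n}_{E_2(q,w)}\nrm{uv}_{L^1}^{\gamma/q'}
\leq2\cdot4^n\nrm{S_n}_{q,w}\nrm{uv}_{L^1}^\gamma\longrightarrow0.
\]
By Lemma~\ref{lem:rescaled}(i), the sequences can be chosen so that the left-hand side is at least $\frac12\min\{1,\nrm{S_n}_{X_1\to X_2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:limited} with $S_n=5^{-n}T$ shows that $T\colon X_1\to X_2$ is bounded. By \eqref{eq:scale} and Muckenhoupt's theorem, the same applies with $E_j(q,w)$ in place of $X_j$, so
\begin{equation}\label{eq:bounded}
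\nrm{T}_{q,w}<\infty,\qquad q\in(1,\infty),\ w\in A_q.
\end{equation}

Let $q_1\in[1,\infty]$ and $w_1\in A_{q_1}$ be such that $T$ is compact from $E:=E_1(q_1,w_1)$ to $F:=E_2(q_1,w_1)$. Put $T_k:=P_kT$ if $p_2(q_1)<\infty$, and $T_k:=TP_k$ otherwise. We claim that there are numbers $\varepsilon_k\to0$ with
\begin{equation}\label{eq:approx}
\nrm{(T-T_k)f}_F\leq\varepsilon_k\nrm{f}_E,\qquad f\in\Sigma.
\end{equation}
If $p_2(q_1)<\infty$, this follows from Lemma~\ref{lem:averages} and \eqref{eq:scale}.

If $p_2(q_1)=\infty$, then $q_1=\infty$ and $p_1(q_1)=s_1>1$, so Lemma~\ref{lem:averages} applies in $E'=L^{s_1'}_{w_1^{-\gamma}}$. By \eqref{eq:bounded}, $T$ is bounded between the unweighted spaces $E_j(2,1)$, whose exponents are finite. It therefore has a transpose $T^t\colon\Sigma\to L^1_{\mathrm{loc}}$ with $\int(Tf)g=\int f\,T^tg$ for $f,g\in\Sigma$. Weighted Lebesgue norms of locally integrable functions can be computed by testing against $\Sigma$. Hence $\nrm{T^tg}_{E'}$ is at most the norm of the functional $f\mapsto\int(Tf)g$ on $E$. Since the adjoint of a compact operator is compact, these functionals form a totally bounded set as $g$ ranges over the unit ball of $F'$. Applying the norm comparison to differences, we see that
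\[
K:=\{T^tg:g\in\Sigma,\ \nrm{g}_{F'}\leq1\}
\]
is totally bounded in $E'$. Thus $\varepsilon_k:=\sup_{h\in K}\nrm{h-P_kh}_{E'}\to0$. For $f,g\in\Sigma$ with $\nrm{g}_{F'}\leq1$, the symmetry of $P_k$ gives
\[
\Bigl|\int\bigl(T(f-P_kf)\bigr)g\Bigr|=\Bigl|\int f\,(I-P_k)T^tg\Bigr|\leq\varepsilon_k\nrm{f}_E,
\]
which proves \eqref{eq:approx}.

Now choose $k_n$ with $\varepsilon_{k_n}\leq2^{-n^2}$ and set $S_n:=T-T_{k_n}$. By \eqref{eq:bounded}, \eqref{eq:scale} and Lemma~\ref{lem:averages}, we have $\sup_n\nrm{S_n}_{q,w}<\infty$ whenever $q\in(1,\infty)$ and $w\in A_q$. Fix $w\in A_2$ and take $\theta,q_0,w_0$ from Lemma~\ref{lem:weights}. Since $1/p_j(q)$ is affine in $1/q$, Proposition~\ref{prop:stein}, \eqref{eq:approx} and the density of $\Sigma$ in $E_1(2,w)$ yield
\[
4^n\nrm{S_n}_{2,w}\leq\Bigl(\sup_m\nrm{S_m}_{q_0,w_0}\Bigr)^{1-\theta}2^{2n-\theta n^2}\longrightarrow0.
\]
By Proposition~\ref{prop:limited}, $\nrm{T-T_{k_n}}_{X_1\to X_2}\to0$. As $T$ is bounded and each $T_{k_n}$ has finite rank, $T\colon X_1\to X_2$ is compact.
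\end{proof}

\section{An application}\label{sec:app}

We close with the standard example, which is also covered by \cite{Ca26}. Let $R$ be a Riesz transform and let $b$ belong to the closure of $C_c^\infty(\R^d)$ in $\mathrm{BMO}$. The commutator $[b,R]f:=bRf-R(bf)$ is bounded on $L^p_w$ for all $p\in(1,\infty)$ and $w\in A_p$ by \cite{ABKP93}, and it is compact on $L^2$ by \cite{Uc78}. Theorem~\ref{thm:A} shows that it is compact on every Banach function space $X$ with $M$ bounded on $X$ and $X'$. This includes the suitably normed weak Lebesgue spaces $L^{p,\infty}$, $1<p<\infty$, which are not $s$-concave for any finite $s$.

\begin{thebibliography}{ABKP93}

\bibitem[ABKP93]{ABKP93} J.~\'Alvarez, R.~J. Bagby, D.~S. Kurtz and C.~P\'erez, \emph{Weighted estimates for commutators of linear operators}, Studia Math. \textbf{104} (1993).

\bibitem[BS88]{BS88} C.~Bennett and R.~Sharpley, \emph{Interpolation of operators}, Academic Press, 1988.

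\bibitem[Cao26]{Ca26} M.~Cao, \emph{Multilinear extrapolation on Banach function spaces}, arXiv:2610.35364.

\bibitem[CMM22]{CMM22} M.~Cao, J.~J. Mar\'in and J.~M. Martell, \emph{Extrapolation on function and modular spaces, and applications}, Adv. Math. \textbf{406} (2022).

\bibitem[CKS92]{CKS92} F.~Cobos, T.~K\"uhn and T.~Schonbek, \emph{One-sided compactness results for Aronszajn--Gagliardo functors}, J. Funct. Anal. \textbf{106} (1992).

\bibitem[CF74]{CF74} R.~R. Coifman and C.~Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974).

\bibitem[CMP11]{CMP11} D.~Cruz-Uribe, J.~M. Martell and C.~P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem[HL23]{HL23} T.~Hyt\"onen and S.~Lappas, \emph{Extrapolation of compactness on weighted spaces}, Rev. Mat. Iberoam. \textbf{39} (2023), 91--122.

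\bibitem[Kra60]{Kr60} M.~A. Krasnosel'ski\u{\i}, \emph{On a theorem of M. Riesz}, Soviet Math. Dokl. \textbf{1} (1960).

\bibitem[LT79]{LT79} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem[LN24]{LN24} E.~Lorist and Z.~Nieraeth, \emph{Extrapolation of compactness on Banach function spaces}, J. Fourier Anal. Appl. \textbf{30} (2024); arXiv:2306.11449.

\bibitem[Loz69]{Lo69} G.~Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. \textbf{10} (1969).

\bibitem[Mar26]{Ma26} J.~J. Mar\'in, \emph{The bounded approximation property in Banach function lattices, interpolation of the essential norm, and applications}, arXiv:2611.14807.

\bibitem[Muc72]{Mu72} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972).

\bibitem[Nie23]{Ni23} Z.~Nieraeth, \emph{Extrapolation in general quasi-Banach function spaces}, J. Funct. Anal. \textbf{285} (2023); arXiv:2211.03458.

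\bibitem[Rub84]{Ru84} J.~L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984).

\bibitem[Ste56]{St56} E.~M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956).

\bibitem[Uch78]{Uc78} A.~Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. \textbf{30} (1978).

\bibitem[Zaa67]{Za67} A.~C. Zaanen, \emph{Integration}, North-Holland, 1967.

\end{thebibliography}
\end{document}
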